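\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{sp}
\newcommand{\mf}{\mathfrak}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[Ideals with bounded approximate identities]{Ideals with bounded approximate identities for connected Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the closed two-sided ideals of $L^1(G)$ which have a bounded approximate identity, for every connected Lie group $G$. They are the finite intersections of ideals built from an amenable normal subgroup, a coset ring set of central characters, and a central idempotent measure. For amenable $G$ this describes all ideals whose annihilator is complemented in $L^\infty(G)$.
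\end{abstract}

\maketitle

\section*{Introduction}

The question of which translation invariant subspaces admit a bounded projection has linked harmonic analysis to Banach space theory since the work of Rudin \cite{Ru} and Rosenthal \cite{Ro}. Let $G$ be a locally compact group. An \emph{ideal} of $L^1(G)$ will always be closed and two-sided. An ideal $I$ is \emph{weakly complemented} if its annihilator $I^\perp$ is complemented in $L^\infty(G)$. It has a \emph{bounded approximate identity} (b.a.i.) if it contains a bounded net $(e_\alpha)$ with $e_\alpha*f\to f$ and $f*e_\alpha\to f$ for all $f\in I$. Complemented ideals are weakly complemented, and for amenable $G$ one has (see \cite{Jo,CL})
\begin{equation}\label{amen}
I \text{ is weakly complemented}\iff I\text{ has a b.a.i.}
\end{equation}

There are two classical cases in which these ideals are known. If $G$ is abelian, then results of Rosenthal \cite{Ro}, Gilbert \cite{Gi}, Schreiber \cite{Sc} and Liu, van Rooij and Wang \cite{LRW} show that the ideals with a b.a.i.\ are exactly
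\begin{equation}\label{abelian}
k(F)=\{f\in L^1(G):\hat f|_F=0\},
\end{equation}
where $F$ is a closed set in the coset ring of $\widehat G$. If $G$ is compact, they are the ideals
\begin{equation}\label{compact}
\{f\in L^1(G): f*\sigma=0\},
\end{equation}
where $\sigma$ is a central idempotent measure \cite{LRW}. For connected compact groups these measures were listed by Rider \cite{Ri}. The dual problem, for Fourier algebras of amenable groups, was solved in \cite{FKLS}.

Much less is known when $G$ is neither abelian nor compact. By a theorem of Reiter \cite{Re}, the kernel of $L^1(G)\to L^1(G/N)$ has a b.a.i.\ precisely when $N$ is amenable. The problem was taken up by Bekka \cite{Be}, and Bekka and Ludwig \cite{BL1,BL2} studied kernels of unitary representations of exponential groups, motion groups and semisimple groups. Kaniuth \cite{Ka} gave a sufficient condition valid for all locally compact groups. To our knowledge, a description of \emph{all} ideals with a b.a.i.\ has been missing even for general nilpotent Lie groups.

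We give such a description for every connected Lie group $G$. Take a closed amenable normal subgroup $N$, a closed central subgroup $C$ of $G/N$, a set $F$ in the coset ring of $\widehat C$, and a central idempotent measure $\sigma$ on a compact connected semisimple normal subgroup of $G/N$. Writing $\dot f$ for the image of $f$ in $L^1(G/N)$, put
\begin{equation}\label{elem}
I(N,C,F,\sigma)=\Big\{f:\ \int_C(\dot f*\sigma)(\,\cdot\,c)\,\chi(c)\,dc=0\ \text{ a.e., for each }\chi\in F\Big\}.
\end{equation}
We prove that \emph{an ideal of $L^1(G)$ has a b.a.i.\ if and only if it is a finite intersection of ideals of the form \eqref{elem}}. Sufficiency is routine and close to \cite{Re,Ka}; the new part is necessity. It follows that every ideal with a b.a.i.\ is the kernel of a unitary representation, although spectral synthesis and even Wiener's Tauberian theorem may fail in $L^1(G)$. For simply connected nilpotent groups the answer is again \eqref{abelian}, with $F$ a union of coadjoint orbits.

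Let us outline the method. Rudin's averaging technique \cite{Ru} turns a projection into convolution with an invariant object. Here we average over an amenable subgroup which is cocompact in the adjoint group, and obtain a measure $p$ on a compactification of $G$. We split $p$ in two. The part at finite distance from the centre gives a central idempotent measure on a larger group, to which Cohen's theorem applies. The remaining part lives on points fixed by one-parameter subgroups, which is a form of the Mautner phenomenon \cite{Mo}. We show that it only contributes functions coming from finitely many proper quotients of $G$, and conclude by induction.

Section~\ref{S1} deals with the ideals \eqref{elem}. The classification is Theorem~\ref{main}, and Section~\ref{S2} contains its proof and consequences.

\section{Elementary ideals and their annihilators}\label{S1}

\subsection{Invariant subspaces}
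Let $G$ be a second countable Lie group. We regard $L^1(G)$ as an ideal of the measure algebra $M(G)$. For $h\in L^\infty(G)$ put $\lambda_ah(x)=h(ax)$ and $\rho_ah(x)=h(xa)$. Integration against $\omega\in M(G)$ gives operators $\lambda(\omega)$ and $\rho(\omega)$ with
\[
\langle \omega*f,h\rangle=\langle f,\lambda(\omega)h\rangle,\qquad
\langle f*\omega,h\rangle=\langle f,\rho(\omega)h\rangle .
\]
A subspace of $L^\infty(G)$ is called \emph{invariant} if it is weak$^*$-closed and stable under all $\lambda_a$ and $\rho_a$. These are exactly the annihilators of ideals. For a closed normal subgroup $N$ we view $L^\infty(G/N)$ as an invariant subspace of $L^\infty(G)$.

Let $UC(G)$ be the $C^*$-algebra of bounded functions which are both left and right uniformly continuous. A \emph{smoothing} is an operator $\Theta=\lambda(f)\rho(f)$, where $f\in C_c(G)$ is a probability density. It is a contraction of $L^\infty(G)$ into $UC(G)$ which preserves every invariant subspace $W$. As the support of $f$ shrinks to $e$, we have $\Theta h\to h$ weak$^*$, and in norm if $h\in UC(G)$. Hence $W\cap UC(G)$ is weak$^*$-dense in $W$, and
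\begin{equation}\label{dist}
\dist(h,W)=\dist\big(h,W\cap UC(G)\big),\qquad h\in UC(G).
\end{equation}

\subsection{The coset ring}
Let $C$ be a locally compact abelian group with Bohr compactification $bC$. We use the convention $\hat u(\chi)=\int u\chi$. The \emph{coset ring} $\mathcal R(\widehat C)$ is the Boolean algebra generated by the cosets of all subgroups of $\widehat C$, closed or not. We need the following results from \cite{Co,Gi,Sc,LRW}; see also \cite[Section~5.6]{Ka2}.

\begin{theorem}\label{coset}
\begin{itemize}
\item[(i)] If $1_F$ is the Fourier transform of a measure on $bC$, then $F\in\mathcal R(\widehat C)$.
\item[(ii)] Coset rings are stable under homomorphic images, preimages and closures. A closed member is a finite union of translates of sets $\Gamma\setminus E$, where $\Gamma$ is a closed subgroup and $E$ is a finite union of cosets of open subgroups of $\Gamma$.
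\item[(iii)] If $F\in\mathcal R(\widehat C)$ is closed, then $k(F)$ has a b.a.i., and it is contained in every ideal of $L^1(C)$ whose hull lies in $F$.
\end{itemize}
\end{theorem}

Now let $C$ be a closed central subgroup of $G$. We call $h\in L^\infty(G)$ a \emph{$\chi$-eigenfunction} if $\rho_ch=\chi(c)h$ for all $c\in C$. We write $\spec(h)$ for the hull of the ideal $\{u\in L^1(C):\rho(u)h=0\}$. For $F\subset\widehat C$ put
\[
J(C,F)=\Big\{f\in L^1(G):\int_Cf(\,\cdot\,c)\chi(c)\,dc=0\text{ a.e., for each }\chi\in F\Big\}.
\]
Thus $J(C,F)^\perp$ is the weak$^*$-closed span of the $\chi$-eigenfunctions with $\chi\in F$.

\begin{lemma}\label{synth}
Let $F\in\mathcal R(\widehat C)$ and let $(u_i)$ be a b.a.i.\ of $k(\overline F)$. Then $f*u_i\to f$ for all $f\in J(C,F)$, and
\[
J(C,F)^\perp=\{h\in L^\infty(G):\spec(h)\subset\overline F\}.
\]
\end{lemma}

\begin{proof}
A Borel section identifies $L^1(G)$ with $L^1(G/C;L^1(C))$. Since $F$ is separable, $J(C,F)$ becomes $L^1(G/C;k(\overline F))$. This gives the first claim, and shows that $J(C,F)$ is the closed span of $L^1(G)*k(\overline F)$. The second claim now follows from Theorem~\ref{coset}(iii).
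\end{proof}

\subsection{Elementary ideals}
From now on $G$ is a connected Lie group, with Lie algebra $\mf g$ and centre $Z$. We call the ideals \eqref{elem} and their annihilators \emph{elementary}. The semisimple group carrying $\sigma$ is allowed to be trivial. The group $G/N$ acts on it by inner automorphisms, so $\sigma$ is central in $M(G/N)$. The annihilator of \eqref{elem} is the weak$^*$-closed span of all $\chi$-eigenfunctions $h\in L^\infty(G/N)$ with $\chi\in F$ and $\rho(\sigma)h=h$. In this description $\rho$ may be replaced by $\lambda$.

An invariant subspace is \emph{standard} if it is the weak$^*$-closed span of finitely many elementary ones. Equivalently, it is the annihilator of a finite intersection of elementary ideals.

\begin{proposition}\label{suff}
A finite intersection of elementary ideals has a b.a.i., and it is the kernel of a unitary representation of $G$.
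\end{proposition}

\begin{proof}
Having a b.a.i.\ passes to finite intersections of ideals and to extensions of Banach algebras (see \cite[Section~2.9]{Da}). By Reiter's theorem it is therefore enough to treat one ideal
\[
I=\{f:f*\sigma\in J(C,F)\}
\]
with $N=\{e\}$. The measures $\omega_i=\delta_e-\sigma+\sigma*u_i$ are central and bounded. They satisfy $L^1(G)*\omega_i\subset I$, and $f*\omega_i\to f$ for $f\in I$ by Lemma~\ref{synth}. Convolving them with a b.a.i.\ of $L^1(G)$ gives a b.a.i.\ of $I$.

The representation $\pi_\chi$ induced from $\chi\in\widehat C$ has kernel $J(C,\{\chi\})$. So $I$ is the kernel of the direct sum, over $\chi\in F$, of the restrictions of $\pi_\chi$ to the range of $\pi_\chi(\sigma)$. Lifting from $G/N$ and taking direct sums gives the general case.
\end{proof}

\subsection{Closed adjoint groups}
It will be convenient to assume that
\begin{equation}\label{CA}
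\Ad\colon G/Z\to GL(\mf g)\ \text{ is a proper map.}
\end{equation}
The next result shows that nothing is lost. The construction of $H$ is classical, and goes back to Malcev, Goto and van Est.

\begin{proposition}\label{reduce}
There is a connected Lie group $H=G\rtimes T$, with $T$ a torus, which satisfies \eqref{CA} and $[\mf h,\mf h]=[\mf g,\mf g]$. If every ideal of $L^1(H)$ with a b.a.i.\ has a standard annihilator, then the same is true for $L^1(G)$.
\end{proposition}

\begin{proof}
Let $L$ be the closure of $\Ad(G)$ in $GL(\mf g)$, and let $T$ be a maximal compact torus in $L$. Then $L=\Ad(G)T$. Indeed, $\ad\mf g\supset[\mf l,\mf l]$ by density. If $\ad\mf g+\mf t\ne\mf l$, there is a nonzero homomorphism from the universal cover of $L$ to $\R$ whose derivative vanishes on $\ad\mf g+\mf t$. It descends to $L$, because $\pi_1(T)\to\pi_1(L)$ is onto, and it vanishes on the dense subgroup $\Ad(G)$. This is impossible.

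The group $L$ acts on the universal cover $\widetilde G$ by limits of inner automorphisms. It fixes the centre pointwise, so it acts on $G$, and it is trivial on $\mf g/[\mf g,\mf g]$. Thus $H=G\rtimes T$ is defined and $[\mf h,\mf h]=[\mf g,\mf g]$. Suppose that $gt$ lies in the kernel of the surjection $H\to L$, $gt\mapsto\Ad(g)t$, and lift $g$ to $\tilde g\in\widetilde G$. Then $s\mapsto s(\tilde g)\tilde g^{-1}$ is a homomorphism from $T$ into the vector group $Z(\widetilde G)^0$, hence trivial. So $gt$ commutes with $T$ as well as with $G$. Therefore $H/Z(H)\cong L$, which gives \eqref{CA} for $H$.

Let $I\subset L^1(G)$ have a b.a.i.\ $(e_\alpha)$, and put $W=I^\perp$. Being closed, $I$ is stable under $T$. Hence
\[
I^\sharp=\{f\in L^1(H): f(\,\cdot\,t)|_G\in I\text{ for almost all }t\in T\}
\]
is an ideal. For $f\in I^\sharp$ we have $e_\alpha*f\to f$ and $f*e_\alpha\to f$, so convolving $(e_\alpha)$ with a b.a.i.\ of $L^1(H)$ gives a b.a.i.\ of $I^\sharp$. The annihilator $W^\sharp$ of $I^\sharp$ consists of all $h$ with $h(\,\cdot\,t)|_G\in W$ for almost all $t$. The weak$^*$-continuous map $rh=\int_Th(\,\cdot\,t)|_G\,dt$ sends $W^\sharp$ onto $W$. It thus suffices to find, for each elementary $Y\subset W^\sharp$, an elementary $Y'$ with $r(Y)\subset Y'\subset W$.

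Let $(N,C,F,\sigma)$ be the data of $Y$, and let $S\subset H/N$ be the semisimple group carrying $\sigma$. Put $N'=N\cap G$, and let $\iota\colon G/N'\to H/N$ be the natural injection. Its range contains the commutator subgroup, so $\iota$ identifies $S$ with a compact normal subgroup of $G/N'$. Put $C'=\iota^{-1}(C)$ and $F'=\{\chi\circ\iota:\chi\in F\}$. By Theorem~\ref{coset}(ii), the data $(N',C',F',\sigma)$ define an elementary space $Y'$. Since $r$ commutes with left translations by $G$, we have $r(Y)\subset Y'$.

Fix $\chi\in F$, and let $E$ be the weak$^*$-closed span of the functions $h\circ\iota$, where $h$ is a continuous $\chi$-eigenfunction on $H/N$. These functions have no common zero. Moreover, $E$ is a module over $C_b((H/N)/C)\circ\iota$. This self-adjoint algebra separates the points of $(G/N')/C'$, so it is weak$^*$-dense in $L^\infty((G/N')/C')$. It follows that $E$ contains every $(\chi\circ\iota)$-eigenfunction. For $h$ as above, $\lambda(\sigma)h$ is a continuous element of $W^\sharp$, so its restriction to $G$ lies in $W$. Thus $\lambda(\sigma)E\subset W$, and $Y'\subset W$.
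\end{proof}

\section{Bounded approximate identities}\label{S2}

We can now state the classification.

\begin{theorem}\label{main}
Let $G$ be a connected Lie group. An ideal of $L^1(G)$ has a bounded approximate identity if and only if it is a finite intersection of elementary ideals.
\end{theorem}

The proof is completed in Section~\ref{proof}. Until then we assume that $G$ satisfies \eqref{CA}, and we fix an ideal $I$ with a b.a.i.\ $(e_\alpha)$ and annihilator $W$.

\subsection{Averaging over an amenable subgroup}
Choose a Levi decomposition $\mf g=\mf s_c+\mf s_{nc}+\mf r$, where $\mf s_c$ is compact, $\mf s_{nc}$ has no compact factor, and $\mf r$ is the radical. Let $\mf m_0+\mf a_0+\mf n_0$ be a minimal parabolic subalgebra of $\mf s_{nc}$, and let $Q$ be the analytic subgroup with Lie algebra
\[
\mf s_c+\mf m_0+\mf a_0+\mf n_0+\mf r .
\]
In its Lie topology $Q$ is amenable. Connected linear semisimple groups have finite centre, so the Iwasawa decomposition shows that
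\begin{equation}\label{cocompact}
\Ad(G)=K_0\,\Ad(Q)\quad\text{for a compact group }K_0 .
\end{equation}

Let $R$ be the Gelfand spectrum of $UC(G)$, that is, the Roelcke compactification of $G$. We identify $UC(G)$ with $C(R)$. Left and right translations extend to jointly continuous actions of $G$ on $R$.

\begin{lemma}\label{average}
There is a Radon measure $p$ on $R$, invariant under conjugation by $Q$, such that both operators
\[
Ph(x)=\int_Rh(xy)\,dp(y),\qquad P'h(x)=\int_Rh(yx)\,dp(y)
\]
map $UC(G)$ into $W$ and are the identity on $W\cap UC(G)$.
\end{lemma}

\begin{proof}
Consider the measures $p$ with $\|p\|\le1+\sup\|e_\alpha\|$ such that
\begin{align*}
\langle p,h\rangle&=h(e)&&\text{for }h\in W\cap UC(G),\\
\langle p,\lambda(f)h\rangle=\langle p,\rho(f)h\rangle&=0&&\text{for }h\in UC(G),\ f\in I.
\end{align*}
For each of them $P$ and $P'$ have the stated properties. They form a weak$^*$-compact convex set, which contains the cluster points of $(\delta_e-e_\alpha)$. Conjugation defines a continuous affine action of $Q$ on this set, and amenability provides a fixed point.
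\end{proof}

The inclusion $C_0(G/Z)\subset UC(G)$ induces a continuous equivariant map $\kappa\colon R\to G/Z\cup\{\infty\}$. Let $R_0$ be the open set $\kappa^{-1}(G/Z)$, and put
\[
p_0=p|_{R_0},\qquad p_\infty=p-p_0,\qquad \nu=\kappa_*|p_0|,\qquad P_0h(x)=\int h(xy)\,dp_0(y).
\]
These three measures are invariant under conjugation by $Q$.

\subsection{The bounded part}
Let $|x|$ be the distance from $x$ to $e$ for a left invariant Riemannian metric on $G/Z$, and let $\phi_n(x)=\max(0,1-|x|/n)$. Then $\phi_n\in C_c(G/Z)$, and a left or right translation by $y$ changes $\phi_n$ by at most $\min(1,|y|/n)$. Hence, for $h\in UC(G)$,
\begin{equation}\label{cutoff}
\|P(\phi_nh)-\phi_nP_0h\|_\infty\le\varepsilon_n\|h\|_\infty,\qquad
\varepsilon_n:=\int\min(1,|y|/n)\,d\nu(y)\to0 .
\end{equation}
We define
\[
W_0=\{h\in L^\infty(G):\dist(\phi_nh,W)\to0\}.
\]

\begin{lemma}\label{W0}
$W_0$ is an invariant subspace of $W$. For $h\in UC(G)$ we have $P_0h\in W_0$, and $h\in W_0$ if and only if $P_0h=h$.
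\end{lemma}

\begin{proof}
We have $W_0\subset W$, because $\phi_nh\to h$ weak$^*$. For $\omega\in M(G)$, the commutators of multiplication by $\phi_n$ with $\lambda(\omega)$ and $\rho(\omega)$ tend to zero in norm. So these operators preserve $W_0$.

Let $h\in UC(G)$. By \eqref{cutoff}, $\dist(\phi_nP_0h,W)\le\varepsilon_n\|h\|_\infty$, and so $P_0h\in W_0$. If $h\in W_0$, then $\|P(\phi_nh)-\phi_nh\|_\infty\to0$ by \eqref{dist}, and \eqref{cutoff} gives $P_0h=h$.

Finally, let $h\in W_0$ be arbitrary. Apply the preceding paragraph to smoothings of $h$, and use that the distance to $W$ is weak$^*$ lower semicontinuous. This gives $\dist(\phi_nh,W)\le\varepsilon_n\|h\|_\infty$ for all $n$. Therefore the unit ball of $W_0$ is weak$^*$-closed, and so is $W_0$ by the Krein--\v Smulian theorem.
\end{proof}

\begin{proposition}\label{bounded}
The space $W_0$ is standard.
\end{proposition}

We prepare the proof with two lemmas. They adapt the arguments which locate central measures and central idempotents in \cite{GMR1,GMR2}.

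\begin{lemma}\label{locate}
There are a closed normal subgroup $A\supset Z$ and a compact connected semisimple normal subgroup $S\subset A$ of $G$ such that $\nu$ is carried by $A/Z$ and $A/SZ\cong\R^k\times\mathbb Z^l$. The group $A$ is compactly generated and of polynomial growth.
\end{lemma}

\begin{proof}
If a group of linear maps preserves a finite positive measure $\theta$ on a finite-dimensional real vector space, then it acts boundedly on the span of the support. Indeed, on the dual of that span the function $\ell\mapsto\int\min(1,|\ell|)\,d\theta$ is invariant, continuous, nondecreasing along rays and positive off $0$. A small sublevel set is thus a bounded invariant neighbourhood of $0$.

Let $\mathcal B\subset\operatorname{End}(\mf g)$ be the linear subspace of operators with bounded orbit under conjugation by $\Ad(G)$. Apply the preceding remark to the images of $\nu$ under $x\mapsto\Ad(x)^{\pm1}$. Together with \eqref{cocompact}, it shows that $\nu$ is carried by the closed normal subgroup
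\[
B=\{x\in G/Z:\Ad(x),\Ad(x)^{-1}\in\mathcal B\}.
\]
Let $A$ be its preimage in $G$. Closed normal subgroups of connected Lie groups are compactly generated, and by \eqref{CA} the conjugacy classes of $B$ are relatively compact. By the structure theorem of Grosser and Moskowitz \cite{GM}, a group with these two properties has a compact characteristic subgroup $K$ with $B/K\cong\R^k\times\mathbb Z^l$.

As a compact normal subgroup of the connected Lie group $G/Z$, the group $K$ is the product of $[K^0,K^0]$ and a compact central subgroup $D$ of $G/Z$ (see \cite{Iw}). For $g\in G$, the commutator $d\mapsto[g,d]$ is a homomorphism $D\to Z$, and it depends continuously on $g$. Since $\widehat D$ is discrete and $G$ is connected, all these homomorphisms are trivial. Hence $D$ is trivial, and $K$ is connected and semisimple. Central extensions of semisimple Lie algebras split, so $K=SZ/Z$ with $S$ as claimed. Finally, $A/S$ is nilpotent, so $A$ has polynomial growth.
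\end{proof}

In the rest of this subsection, eigenfunctions and spectra refer to $Z$.

\begin{lemma}\label{idem}
There are mutually orthogonal central idempotent measures $\sigma_1,\dots,\sigma_m$ on $S$ with sum $\delta_e$, and sets $F_1,\dots,F_m\in\mathcal R(\widehat Z)$, such that
\[
P_0h=1_{F_j}(\chi)\,h
\]
whenever $h\in UC(G)$ is a $\chi$-eigenfunction with $\rho(\sigma_j)h=h$.
\end{lemma}

\begin{proof}
The locally compact group
\[
G^b=(G\times bZ)/\{(z,z^{-1}):z\in Z\}
\]
contains $G$ as a dense subgroup and $bZ$ as a compact central subgroup, and $G^b/bZ=G/Z$. Restriction embeds $C_0(G^b)$ into $UC(G)$. Thus $p$ defines a measure $\mu$ on $G^b$, which is the image of $p_0$ and is carried by $A\cdot bZ$.

On $C_0(G^b)$ the operators $P$ and $P'$ are $\rho(\mu)$ and $\lambda(\mu)$. They are commuting projections with the same range $W\cap C_0(G^b)$, hence equal. So $\mu$ is a central idempotent.

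For a character $\gamma$ of $A/SZ$, the measure $\gamma\mu$ is an idempotent commuting with $\mu$. Two commuting idempotents at distance less than $1$ coincide, so $\{\gamma:\gamma\mu=\mu\}$ is an open subgroup of the connected dual of $A/SZ$. Consequently $\mu$ is carried by $S\cdot bZ$. We lift it through the finite covering $S\times bZ\to S\cdot bZ$ to a central idempotent $\tilde\mu$.

For $\chi\in\widehat Z$, let $\mu_\chi$ be the image on $S$ of $\chi(b)\,d\tilde\mu(s,b)$. It is a central idempotent. If $h\in UC(G)$ is a $\chi$-eigenfunction, then $\phi_nh\in C_0(G^b)$, and letting $n\to\infty$ in \eqref{cutoff} gives
\begin{equation}\label{muchi}
P_0h=\rho(\mu_\chi)h .
\end{equation}

For $\tau\in\widehat S$ let $\psi_\tau$ be the character of $\tau$ divided by its degree, and put
\[
a(\tau,\chi)=\int\psi_\tau(s)\chi(b)\,d\tilde\mu(s,b)\in\{0,1\}.
\]
By Theorem~\ref{coset}(i), each $a(\tau,\cdot)$ is the indicator of a set in $\mathcal R(\widehat Z)$. We claim that only finitely many of these functions are distinct. On a compact connected simple Lie group, $\psi_\tau(s)\to0$ as $\tau\to\infty$ for every noncentral $s$, by Ragozin's theorem \cite{Ra}. Applying this to the simple factors of the universal cover of $S$, we see that every sequence $(\psi_{\tau_n})$ has a pointwise convergent subsequence. Along it, $a(\tau_n,\cdot)$ converges uniformly by dominated convergence, and so is eventually constant. This proves the claim.

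It follows that there are only finitely many distinct measures $\mu_\chi$. Let $\sigma_1,\dots,\sigma_m$ be the atoms of the Boolean algebra of idempotents which they generate. Choose $\tau_j$ with $\int\psi_{\tau_j}\,d\sigma_j=1$, and define $F_j$ by $1_{F_j}=a(\tau_j,\cdot)$. Then $\mu_\chi*\sigma_j=1_{F_j}(\chi)\sigma_j$, and \eqref{muchi} finishes the proof.
\end{proof}

To pass from eigenfunctions to all of $W_0$ we use the Tauberian theorem of Ludwig \cite{Lu} and Losert \cite{Lo}: if $A$ is compactly generated and of polynomial growth, then every nonzero invariant subspace of $L^\infty(A)$ contains the coefficients of an irreducible unitary representation. Recall also that such a group is unimodular.

\begin{proof}[Proof of Proposition~\ref{bounded}]
By Lemmas~\ref{W0} and~\ref{idem} and smoothing, $W_0$ contains the elementary spaces with data $(\{e\},Z,F_j,\sigma_j)$. To see that they span $W_0$, it suffices by Lemma~\ref{synth} to show that $\spec(h)\subset\overline{F_j}$ whenever $h\in W_0$ and $\rho(\sigma_j)h=h$.

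Suppose that this fails. Applying $\rho(u)$ for a suitable $u\in L^1(Z)$, we find a compact set $E\subset\widehat Z\setminus\overline{F_j}$ such that the invariant space
\[
Y=\{h\in W_0:\rho(\sigma_j)h=h,\ \spec(h)\subset E\}
\]
is nonzero. By Lemmas~\ref{W0} and~\ref{idem} and smoothing, $Y$ contains no nonzero eigenfunction. We shall construct one.

For $f\in C_c(G)$ define a weak$^*$-continuous map $T_f\colon L^\infty(A)\to L^\infty(G)$ by
\[
T_fk(x)=\int_Af(xa^{-1})k(a)\,da .
\]
For $a\in A$ we have $T_f\rho_a=\rho_aT_f$ and $T_f\lambda_a=T_{\rho_af}$. Hence
\[
Y_A=\{k\in L^\infty(A):T_fk\in Y\text{ for all }f\in C_c(G)\}
\]
is invariant. We claim that $h|_A\in Y_A$ for every $h\in Y\cap UC(G)$. Since $\nu$ is carried by $A/Z$, multiplication by $\psi\in C_c(G/A)$ commutes with $P_0$. It also commutes with translations by $SZ$, so $\psi h\in Y$. With right Haar measures on $G$ and $G/A$, the function
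\[
x\mapsto\int_Gf(xg^{-1})\psi(g)h(g)\,dg=\int_{G/A}\psi(\dot g)\int_Af(xg^{-1}a^{-1})h(ag)\,da\,d\dot g
\]
is an integral of left translates of $\psi h$, and therefore lies in $Y$. As $\psi$ runs through probability densities with supports shrinking to the identity, these functions converge boundedly and pointwise to $T_f(h|_A)$. This proves the claim.

Taking $h$ with $h(e)\ne0$, we see that $Y_A\ne0$. So $Y_A$ contains a nonzero coefficient $k$ of an irreducible representation of $A$. By Schur's lemma $k$ is an eigenfunction. Then $T_fk\in Y$ is an eigenfunction, and it is nonzero for a suitable $f$. This is the required contradiction.
\end{proof}

\subsection{The part at infinity}
The next result shows that the rest of $W$ comes from proper quotients.

\begin{proposition}\label{infinity}
There are finitely many nonzero abelian ideals $\mf c_1,\dots,\mf c_r$ of $\mf g$ (possibly none), contained in $[\mf g,\mf g]$, such that, with $N_j=\overline{\exp\mf c_j}$,
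\[
W=W_0+\sum_{j=1}^r\big(W\cap L^\infty(G/N_j)\big).
\]
\end{proposition}

We first single out an abelian subalgebra. Put
\[
\mf n=[\mf g,\mf r],\qquad \mf e=\mf s_{nc}+\mf n,\qquad \mf u=\mf n_0+\mf n .
\]
Then $\mf e$ is an ideal, $\Ad(G)$ is bounded on $\mf g/\mf e$, and the elements of $\mf u$ act nilpotently on $\mf g$. The centralizer of $\mf n$ in $\mf e$ is an ideal of $\mf g$, and a central extension of an ideal of $\mf s_{nc}$ by the centre $\mf z(\mf n)$ of $\mf n$. It therefore equals
\[
\mf z(\mf n)\oplus\mf s_1\oplus\dots\oplus\mf s_q,
\]
where the $\mf s_i\subset\mf s_{nc}$ are noncompact simple ideals of $\mf g$. Let $\mf v_i$ be the centralizer of $\mf n_0$ in $\mf s_i$. By highest weight theory, $\mf v_i$ is the highest restricted root space of $\mf s_i$, and it is irreducible under $\mf m_0+\mf a_0$. Thus
\[
\mf d=\mf z(\mf n)\oplus\mf v_1\oplus\dots\oplus\mf v_q
\]
is an abelian $Q$-invariant subalgebra of $\mf u$, and it contains the centralizer of $\mf u$ in $\mf e$.

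For $y\in R$, let $V_r(y)$ and $V_l(y)$ be the intersections of $\mf e$ with the Lie algebras of the stabilizers of $y$ under right and left translations. Let $R'$ be the set of $y\in R\setminus R_0$ with $V_r(y)\ne0$, and let $R''$ be the rest of $R\setminus R_0$. Put
\[
V=V_r\text{ on }R',\qquad V=V_l\text{ on }R'',\qquad U(y)=V(y)\cap\mf d .
\]
The sets $\{(y,X):X\in V_r(y)\}$ and $\{(y,X):X\in V_l(y)\}$ are closed. So $R'$ and $R''$ are Borel sets, and $V$ and $U$ are Borel maps into Grassmannians. All of these objects are compatible with conjugation by $Q$.

\begin{lemma}\label{stab}
We have $U(y)\ne0$ for $|p_\infty|$-almost every $y$.
\end{lemma}

\begin{proof}
Let $y\in R\setminus R_0$ be the limit of a net $(y_i)$ in $G$. By \eqref{CA}, after passing to a subnet, either $\|\Ad(y_i)\|\to\infty$ or $\|\Ad(y_i)^{-1}\|\to\infty$. In the first case we may choose $X_i\to0$ such that, along a further subnet, $\Ad(y_i)X_i\to X\ne0$. Then $X\in\mf e$, because $\Ad(G)$ is bounded on $\mf g/\mf e$. Passing to the limit in
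\[
\exp(t\Ad(y_i)X_i)\,y_i=y_i\exp(tX_i),\qquad t\in\R,
\]
gives $X\in V_l(y)$. In the second case $V_r(y)\ne0$ by symmetry. So $V(y)\ne0$.

We now use Furstenberg's recurrence argument \cite{Fu}. The law of $V$ under $|p_\infty|$ is invariant under $\Ad(\exp X)$ for $X\in\mf u$. Every forward orbit of a unipotent map on a Grassmannian converges, so its recurrent points are fixed. Applying Poincar\'e's recurrence theorem to a basis of $\mf u$, we get $[\mf u,V(y)]\subset V(y)$ almost everywhere. By Engel's theorem, $V(y)$ then contains a nonzero vector centralizing $\mf u$, and this vector lies in $\mf d$.
\end{proof}

We view functions $u\in L^1(\mf d)$ as measures on $G$ through the exponential map, and write $\hat u(\gamma)=\int u(X)e^{i\gamma(X)}\,dX$. Let $\Sigma\subset\mf d^*$ be the hull of the ideal
\[
\mathcal J=\{u\in L^1(\mf d):\rho(u)W\subset W_0\}.
\]

\begin{lemma}\label{weight}
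There is $\varepsilon>0$ such that, for every $\gamma\in\Sigma$,
\[
|p_\infty|\{y:U(y)\subset\ker\gamma\}\ge\varepsilon .
\]
\end{lemma}

\begin{proof}
Fix a Euclidean structure on $\mf d$ and $v\in L^1(\mf d)$ with $\hat v=1$ on the unit ball, and put $c=2\|v\|_1$. Let $\gamma\in\Sigma$. Choose $u_n\in L^1(\mf d)$ such that $\hat u_n(\gamma)\ne0$ and $\hat u_n$ is supported within distance $1/n$ of $\gamma$. Since $u_n\notin\mathcal J$, there is $g_n\in\rho(u_n)(W\cap UC(G))$ with $\dist(g_n,W_0)=1$. By \eqref{dist} there is $w_n\in W_0\cap UC(G)$ with $\|g_n-w_n\|_\infty\le2$. Put
\[
v_n(X)=n^{-\dim\mf d}\,v(X/n)\,e^{-i\gamma(X)},\qquad h_n=\rho(v_n)(g_n-w_n).
\]
Then $h_n\in W\cap UC(G)$ and $\|h_n\|_\infty\le c$. For each $X\in\mf d$,
\begin{equation}\label{approx}
\|\rho_{\exp X}h_n-e^{i\gamma(X)}h_n\|_\infty\le2\|v(\,\cdot-X/n)-v\|_1\to0 .
\end{equation}
As $v_n*u_n=u_n$, we have $\dist(h_n,W_0)=1$. Lemma~\ref{W0} now gives
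\[
\|Ph_n-P_0h_n\|_\infty=\|h_n-P_0h_n\|_\infty\ge1 .
\]
Replacing $h_n$ by a left translate, which does not affect \eqref{approx}, we may assume that
\begin{equation}\label{half}
\Big|\int h_n\,dp_\infty\Big|\ge\frac12 .
\end{equation}

Let $\Omega=\{y:U(y)\subset\ker\gamma\}$. If $y\in R'\setminus\Omega$, there is $X\in\mf d$ with $y\exp X=y$ and $e^{i\gamma(X)}\ne1$. So $h_n(y)\to0$ by \eqref{approx}, and dominated convergence gives
\[
\limsup_n\Big|\int_{R'}h_n\,dp\Big|\le c\,|p|(R'\cap\Omega).
\]
To treat $R''$, let $\eta_s$ be the centred Gaussian measure on $\mf d$ with covariance $s$ times the identity. Conjugation invariance and \eqref{approx} show that, as $n\to\infty$,
\begin{align*}
\int_{R''}h_n\,dp&=\int_{R''}\int_{\mf d}h_n\big(\exp(-X)\,y\exp X\big)\,d\eta_s(X)\,dp(y)\\
&=\int_{R''}\int_{\mf d}e^{i\gamma(X)}h_n\big(\exp(-X)\,y\big)\,d\eta_s(X)\,dp(y)+o(1).
\end{align*}
For $y\in R''$ the function $X\mapsto h_n(\exp(-X)y)$ is constant along $U(y)$. The last inner integral thus has modulus at most $c\exp(-s\|\gamma|_{U(y)}\|^2/2)$. Letting first $n$ and then $s$ tend to infinity, we obtain
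\[
\limsup_n\Big|\int_{R''}h_n\,dp\Big|\le c\,|p|(R''\cap\Omega).
\]
In view of \eqref{half}, we may take $\varepsilon=1/(2c)$.
\end{proof}

Finiteness comes from a counting argument.

\begin{lemma}\label{finite}
Let $\theta$ be a finite positive $Q$-invariant measure on the set of nonzero subspaces of $\mf d$, and put $w(\mf b)=\theta\{U:U\subset\mf b\}$. For each $\varepsilon>0$ there is a finite family of nonzero $Q$-invariant subspaces such that every subspace $\mf b$ with $w(\mf b)\ge\varepsilon$ contains one of them.
\end{lemma}

\begin{proof}
We prove this for subspaces $\mf b$ of dimension at most $d$, by induction on $d$. For $d=0$ the empty family works. For the inductive step choose an integer $m>2\|\theta\|/\varepsilon$, and let $\mathcal F$ be the family for $d-1$ and $\varepsilon/m$. Let $\mathcal E$ be the set of $d$-dimensional $\mf b$ with $w(\mf b)\ge\varepsilon$ which contain no member of $\mathcal F$. Distinct $\mf b,\mf b'\in\mathcal E$ satisfy $w(\mf b\cap\mf b')<\varepsilon/m$. If $\mathcal E$ had at least $m$ elements, we would get
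\[
\|\theta\|\ge m\varepsilon-\binom m2\frac\varepsilon m\ge\frac{m\varepsilon}2>\|\theta\|.
\]
So $\mathcal E$ is finite. The connected group $Q$ permutes its elements, and hence fixes each of them. The family $\mathcal F\cup\mathcal E$ is as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{infinity}]
Apply Lemma~\ref{finite} to the law of $U$ under $|p_\infty|$. By Lemmas~\ref{stab} and~\ref{weight}, we obtain finitely many nonzero $Q$-invariant subspaces of $\mf d$ such that each $\gamma\in\Sigma$ vanishes on one of them. If such a subspace has a nonzero component in $\mf v_i$, then bracketing with $\mf a_0\cap\mf s_i$ shows that it contains a nonzero vector of $\mf v_i$. By irreducibility it contains $\mf v_i$. Let $\mf b_1,\dots,\mf b_r\subset\mf z(\mf n)$ be the other subspaces, and let $\mf c_j\subset\mf z(\mf n)$ be the ideal of $\mf g$ generated by $\mf b_j$. We claim that
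\begin{equation}\label{hull}
\Sigma\subset\bigcup_{i=1}^q\mf v_i^\perp\cup\bigcup_{j=1}^r\mf c_j^\perp .
\end{equation}

Write $\mf g=\mf s_1\oplus\dots\oplus\mf s_q\oplus\mf g'$ as a sum of ideals, and let $G'$ be the analytic subgroup with Lie algebra $\mf g'$. It normalizes $\mf d$ and fixes each $\mf v_i$ pointwise. It also preserves $\Sigma$, because $W$ and $W_0$ are invariant. If $\gamma\in\Sigma$ vanishes on no $\mf v_i$, then the product of the real analytic functions
\[
g\mapsto\|\gamma\circ\Ad(g)|_{\mf b_j}\|^2,\qquad 1\le j\le r,
\]
vanishes on $G'$. So one of them vanishes identically. Since $\Ad(G')\mf b_j$ spans $\mf c_j$, this proves \eqref{hull}.

Take $a_i\in\exp\mf v_i$ and $c_j\in\exp\mf c_j$, and let $\omega$ be the convolution product of all the measures $\delta_e-\delta_{a_i}$ and $\delta_e-\delta_{c_j}$. Its Fourier transform vanishes on the right-hand side of \eqref{hull}. By Theorem~\ref{coset}(iii) we have $\omega*L^1(\mf d)\subset\mathcal J$, and so $\rho(\omega)W\subset W_0$. Equivalently,
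\begin{equation}\label{kill}
I_0*\omega\subset I,
\end{equation}
where $I_0$ is the ideal with annihilator $W_0$.

Next we show that the factors $\delta_e-\delta_{a_i}$ can be removed from \eqref{kill}, one at a time. Write $\omega=\omega'*(\delta_e-\delta_{a_i})$, and let $S_i$ be the analytic subgroup with Lie algebra $\mf s_i$. It commutes with $\omega'$, so it acts by right translations on the image of $I_0*\omega'$ in $L^1(G)/I$. The kernel of this action is a closed normal subgroup containing $\exp\mf v_i$, hence all of $S_i$. For $f\in I_0*\omega'$, the functions $f_\alpha=f-e_\alpha*f$ therefore satisfy
\[
\|f_\alpha\|_1\ge\dist(f,I),\qquad \|f_\alpha*\delta_s-f_\alpha\|_1\to0\quad(s\in S_i).
\]
If $f\notin I$, the images of $|f_\alpha|/\|f_\alpha\|_1$ under $g\mapsto\Ad(g)|_{\mf s_i}$ are asymptotically invariant probability measures on the adjoint group of $\mf s_i$. That group is not amenable. Hence $I_0*\omega'\subset I$.

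After these removals, continuity gives
\[
(1-\rho_{c_r})\cdots(1-\rho_{c_1})W\subset W_0\qquad\text{for all }c_j\in N_j .
\]
Let $M_jh$ be the weak$^*$ average of $\rho_ch$ over an invariant mean on the abelian group $N_j$. Then $M_j$ maps $W$ into $W\cap L^\infty(G/N_j)$. Averaging over $c_1$, then over $c_2$, and so on, we get $(1-M_r)\cdots(1-M_1)W\subset W_0$. The identity
\[
h=(1-M_r)\cdots(1-M_1)h+\sum_{j=1}^rM_j(1-M_{j-1})\cdots(1-M_1)h
\]
now gives the required decomposition.
\end{proof}

\subsection{Proof of the classification}\label{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Sufficiency is Proposition~\ref{suff}. For necessity, let $I$ have a b.a.i. We show by induction on $\dim[\mf g,\mf g]$ that $W=I^\perp$ is standard. By Proposition~\ref{reduce} we may assume \eqref{CA} without changing this dimension.

Decompose $W$ as in Proposition~\ref{infinity}. The space $W_0$ is standard by Proposition~\ref{bounded}. If $[\mf g,\mf g]=0$, there are no other summands. In general, $W\cap L^\infty(G/N_j)$ is the annihilator of the closure of the image of $I$ in $L^1(G/N_j)$, and this ideal has a b.a.i. Since $0\ne\mf c_j\subset[\mf g,\mf g]$, the inductive hypothesis applies to $G/N_j$. As $N_j$ is abelian, elementary subspaces for $G/N_j$ are elementary for $G$. Hence $W$ is standard.
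\end{proof}

\subsection{Consequences and examples}
Combining Theorem~\ref{main} with \eqref{amen} solves the weak complementation problem for amenable connected Lie groups.

\begin{corollary}\label{weak}
Let $G$ be a connected amenable Lie group. An invariant subspace of $L^\infty(G)$ is complemented if and only if it is standard. In particular, every complemented ideal of $L^1(G)$ is a finite intersection of elementary ideals.
\end{corollary}

Every closed ideal of $C^*(G)$ is an intersection of primitive ideals. So Proposition~\ref{suff} also yields a synthesis result.

\begin{corollary}
Let $G$ be a connected Lie group. Every ideal of $L^1(G)$ with a b.a.i.\ is self-adjoint and is an intersection of kernels of irreducible unitary representations.
\end{corollary}

For simply connected nilpotent $G$, the map $f\mapsto f\circ\exp$ is an isometry from $L^1(G)$ onto $L^1(\mf g)$. It is not multiplicative in general, but it transports the ideals under study.

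\begin{corollary}
Let $G$ be a simply connected nilpotent Lie group. The ideals of $L^1(G)$ with a b.a.i.\ are exactly the spaces
\[
I_E=\big\{f\in L^1(G):\widehat{f\circ\exp}=0\text{ on }E\big\},
\]
where $E\in\mathcal R(\mf g^*)$ is closed and invariant under the coadjoint action.
\end{corollary}

\begin{proof}
Consider a nonzero elementary space with data $(N,C,F,\sigma)$. Here $\sigma=\delta_e$. Let $M$ be the preimage of $C$ in $G$. Replacing $N$ by the closed connected subgroup $[G,M]$, and $C$ by $M/[G,M]$, we may assume that $N=\exp\mf k$ for an ideal $\mf k$. Then $C=\exp\Lambda$ for a closed subgroup $\Lambda$ of the centre of $\mf g/\mf k$, and $C$ acts by ordinary translations in exponential coordinates. So the space is the weak$^*$-closed span of the functions $e^{i\xi\circ\log}$, where $\xi\in\mf k^\perp$ and $e^{i\xi\circ\log}|_C\in F$. These $\xi$ form a set in $\mathcal R(\mf g^*)$. By Theorems~\ref{main} and~\ref{coset}(ii), every ideal with a b.a.i.\ thus equals $I_E$ for a closed $E\in\mathcal R(\mf g^*)$. The set $E$ is invariant because the ideal is stable under conjugation.

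Conversely, let $E$ be as stated and $\xi\in E$. By Theorem~\ref{coset}(ii), $E$ is a countable union of affine subspaces. By Baire's theorem and analyticity, one of them contains the orbit of $\xi$. So $E$ contains the affine hull of this orbit, which has the form $\xi+\mf p^\perp$ for an ideal $\mf p$ with $\xi([\mf g,\mf p])=0$. By the first paragraph, the functions $e^{i\eta\circ\log}$ with $\eta\in\xi+\mf p^\perp$ span an elementary space, with $N=\exp[\mf g,\mf p]$ and $C=(\exp\mf p)/N$. Hence $I_E$ is an ideal. It is weakly complemented because $k(E)\subset L^1(\mf g)$ is, and so it has a b.a.i.\ by \eqref{amen}.
\end{proof}

We end with two examples. Let $G$ be semisimple without compact factors. Then amenable normal subgroups are central, and no quotient has a nontrivial compact connected semisimple normal subgroup. Moreover, for $C\subset Z$ we have $J(C,F)=J(Z,F')$, where $F'$ consists of all extensions of the characters in $F$. Hence the ideals with a b.a.i.\ are exactly the ideals $J(Z,F)$ with $F\in\mathcal R(\widehat Z)$. If $Z$ is trivial, only $\{0\}$ and $L^1(G)$ remain.

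Finally, let $G=\R^n\rtimes SO(n)$ with $n\ge2$. Every nontrivial closed normal subgroup contains $\R^n$. By Corollary~\ref{weak}, the nonzero weakly complemented ideals of $L^1(G)$ are therefore exactly the preimages of the ideals \eqref{compact} of $L^1(SO(n))$.

\end{document}
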